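# Periodic orbit sum rules beyond one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive infinite families of exact periodic orbit sum rules for polynomial maps in any dimension. If a map satisfies a simple growth condition at infinity, its signed Fredholm determinant and its dynamical zeta function are rational for every polynomial matrix weight. For regular polynomial automorphisms the determinant or its reciprocal is a polynomial, and for Hénon maps we give the finite matrix explicitly. No hyperbolicity is assumed.

## 1. Introduction

The number of cycles of a chaotic map grows exponentially with the period, and their stabilities are complicated functions of the parameters. Sums over all cycles, real and complex, can be much simpler. Cvitanović, Hansen, Rolf and Vattay [1] showed that for $x^2-c$ the sums weighted by any positive integer power of the stability are traces of powers of a finite matrix. In higher dimensions they obtained only two sum rules, those of orders zero and one in the monodromy matrix.

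Here we obtain sum rules of all orders. For example, for the Hénon map $f(x,y)=(x^2-c-by,\,x)$ the monodromy matrices $J_i=Df^n(x_i)$ satisfy

$$
\sum_{x_i\in \mathrm{Fix}f^n}\operatorname{tr}J_i=(1+b^n)(4^n-2^n)+\bigl(1+(-1)^n\bigr)(8b)^{n/2} \tag{1}
$$

for all $n,b,c$, with points counted by multiplicity. The right side does not depend on $c$. This is the first new case of the following results.

1. For a Hénon map of any degree and any polynomial matrix weight, an explicit finite matrix generates all the weighted sums (Theorem 1).
2. In any dimension, the determinant and the zeta function are rational whenever every distant point of an orbit has a much more distant point a bounded number of steps away (Theorem 2, the main result).
3. For regular automorphisms of $\mathbb C^d$ the determinant or its reciprocal is a polynomial (Theorem 3). In the plane, rationality characterizes positive entropy among automorphisms whose periodic points exist and are isolated.

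The one-dimensional theory is well developed. Finite matrices appear in Levin, Sodin and Yuditskii [2], and rational zeta functions were conjectured by Hatjispyros and Vivaldi [3]. Baladi, Jiang and Rugh [4] treated the determinants of postcritically finite quadratic maps. Takehira [5] proved rationality for a large class of rational maps of $\mathbb P^1$ by the holomorphic Lefschetz, or Woods Hole, formula [6, 7].

That formula works in any dimension, but for holomorphic self-maps of compact manifolds; see [8, 9] for applications and refinements. It does not cover Hénon maps, which have a point of indeterminacy at infinity. For these, Friedland and Milnor [10] counted the periodic points, and Cantat and Dujardin [11] showed that the traces determine the map up to finitely many choices. We know of no earlier rationality theorem for their determinants with general polynomial weights.

Our method is to construct a function that increases along orbits near infinity, and to build a line bundle from it. The transfer operator acts on the finite dimensional cohomology of this bundle, and infinity contributes nothing to its trace. Escape functions are borrowed from the theory of Ruelle resonances [12], and similar inequalities occur in Kawaguchi's work on heights [13]. The removal of boundary terms has an $\ell$-adic precedent in the work of Fujiwara and Varshavsky [14]. The contour integrals follow [1] and are related to Rugh's kernels for hyperbolic analytic maps [15].

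Section 2 fixes notation and section 3 treats Hénon maps. Escape functions are constructed in section 4, and the general trace formula is proved in section 5. Section 6 deals with regular automorphisms. We close with a critical summary and an appendix of examples.

## 2. Transfer operators and Fredholm determinants

Let $U\subset\mathbb C^s$ be a smooth irreducible closed algebraic variety of dimension $d\ge1$, for instance $U=\mathbb C^d$. Let $f:U\to U$ be a polynomial map. A *weight* is an $r\times r$ matrix $W(x)$ of polynomials. It defines an operator on row vectors of functions and a product along orbits:

$$
(\mathcal L v)(x)=v(f(x))\,W(x),\qquad W^{(n)}(x)=W(f^{n-1}x)\cdots W(fx)\,W(x).
$$

When each $\mathrm{Fix}f^n$ is finite, the signed traces and the determinant are

$$
T_n(W)=\sum_{x_i\in\mathrm{Fix}f^n}\operatorname{Res}_{x_i}\frac{\operatorname{tr}W^{(n)}(x)\,dx}{x-f^n(x)},\qquad
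F_W(z)=\exp\Bigl(-\sum_{n\ge1}\frac{z^n}{n}T_n(W)\Bigr).
$$

Here Res is the Grothendieck residue in local coordinates [16, §5.1]. At a simple fixed point it equals $\operatorname{tr}W^{(n)}(x_i)/\det(1-J_i)$, so the residue form includes bifurcation parameters at no cost. In one dimension, the determinant of [1] is $1/F_W$.

With $m_i$ the multiplicity of $x_i$, the dynamical zeta function is

$$
\zeta_W(z)=\exp\sum_{n\ge1}\frac{z^n}{n}Z_n(W),\qquad Z_n(W)=\sum_{x_i\in\mathrm{Fix}f^n}m_i\operatorname{tr}W^{(n)}(x_i).
$$

The Jacobian $J=Df$ is itself a weight. (For general $U$, write the tangent bundle as a direct summand of a trivial bundle and extend $Df$ by zero.) A residue depends only on its numerator modulo the fixed point equations, and the numerator $h\det(1-Df^n)$ gives $m_ih(x_i)$. Since $\det(1-J)=\sum_j(-1)^j\operatorname{tr}\wedge^jJ$, it follows that

$$
1/\zeta_W=\prod_{j=0}^d\bigl(F_{W\otimes\wedge^jJ}\bigr)^{(-1)^j}. \tag{2}
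$$

## 3. Sum rules for the Hénon map

Let $f(x,y)=(p(x)-by,\,x)$, where $\deg p=D\ge2$ and $b\in\mathbb C$. The fixed points of $f^n$ are the solutions of

$$
G_k:=p(x_k)-x_{k+1}-bx_{k-1}=0,\qquad k\in\mathbb Z/n .
$$

Hill's formula for a periodic tridiagonal determinant gives

$$
\det(\partial G_k/\partial x_j)=\operatorname{tr}Df^n-1-b^n=-\det(1-Df^n).
$$

In the expansion of the determinant, the two cyclic shifts give $-1-b^n$ and the other terms give the trace.

Choose $R$ so that $|p(x)|>(1+|b|)|x|$ for $|x|\ge R$. Looking at the largest coordinate shows that every solution lies in the polydisc $|x_k|<R$. Also, $G_k$ has no zero on the face $|x_k|=R$ of the closed polydisc. Under this condition the integral over the torus $|x_k|=R$ equals the sum of the local residues [17, ch. II]. Hence

$$
T_n(W)=-\oint\prod_k\frac{dx_k}{2\pi i}\;\frac{\operatorname{tr}\,W(x_{n-1},x_{n-2})\cdots W(x_0,x_{-1})}{G_0\cdots G_{n-1}}. \tag{3}
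$$

Hill's formula proves (3) when all solutions are simple. They are simple when the constant term of $p$ is large, by diagonal dominance, and therefore for all but finitely many values of it. Both sides are continuous in that constant, so (3) always holds.

Write $W=\sum_jW_j(x)y^j$. On the torus we have the absolutely convergent expansion

$$
\frac{W(x_k,x_{k-1})}{G_k}=\sum_{\alpha,\beta\ge0}V_{\alpha\beta}(x_k)\,x_{k+1}^{\alpha}x_{k-1}^{\beta},\qquad
V_{\alpha\beta}=\sum_{j\le\beta}\binom{\alpha+\beta-j}{\alpha}\frac{b^{\beta-j}\,W_j}{p^{\alpha+\beta-j+1}} .
$$

If site $k$ carries the indices $\alpha_k,\beta_k$, the integral over $x_k$ involves only the pairs $\sigma_k=(\alpha_{k-1},\beta_k)$ and $\sigma_{k+1}$. For $\sigma=(\alpha,\beta)$ and $\sigma'=(\alpha',\beta')$, define the $r\times r$ block

$$
\mathbf L_{\sigma'\sigma}=\oint\frac{dx}{2\pi i}\,V_{\alpha'\beta}(x)\,x^{\alpha+\beta'}. \tag{4}
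$$

Then $-T_n(W)$ is the sum of $\operatorname{tr}\mathbf L_{\sigma_0\sigma_{n-1}}\cdots\mathbf L_{\sigma_1\sigma_0}$ over all closed paths.

We now show that only finitely many states lie on closed paths with nonzero blocks. Let $a$ be the degree of $W$ when $x$ has degree $1$ and $y$ has degree $D$. Put

$$
e(\sigma)=D\beta-\alpha,\qquad e^*(\sigma)=D\alpha-\beta,\qquad h=a+1-D .
$$

Since $V_{\alpha'\beta}=O(x^{a-D(\alpha'+\beta+1)})$, pushing the contour to infinity shows that (4) vanishes unless

$$
e(\sigma)+e^*(\sigma')\le h .
$$

Every state satisfies $e+De^*=(D^2-1)\alpha\ge0$ and $De+e^*=(D^2-1)\beta\ge0$. A nonzero block therefore requires

$$
e(\sigma)\le h+e(\sigma')/D,\qquad e^*(\sigma')\le h+e^*(\sigma)/D .
$$

Taking maxima around a closed path gives $e,e^*\le Dh/(D-1)$, and hence $\alpha,\beta\le Dh/(D-1)^2$. We have proved:

**Theorem 1.** *Let $\mathbf L$ be the finite matrix (4) with $0\le\alpha,\beta\le D(a+1-D)/(D-1)^2$. Then*

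$$
T_n(W)=-\operatorname{tr}\mathbf L^n\quad(n\ge1),\qquad 1/F_W(z)=\det(1-z\mathbf L).
$$

### 3.1 Powers of the stability

The two-dimensional analogue of the weight $(f')^k$ is $\mathrm{Sym}^kJ$. Its trace on a cycle with multipliers $\Lambda_1,\Lambda_2$ is $\sum_{j=0}^k\Lambda_1^{k-j}\Lambda_2^j$. In the monomial basis its entries are $\binom{k-\gamma}{\gamma'}(-b)^\gamma (p')^{k-\gamma-\gamma'}$, with $0\le\gamma,\gamma'\le k$. The states become triples $\sigma=(\alpha,\beta,\gamma)$, and

$$
(\mathbf L_{(k)})_{\sigma'\sigma}=(-1)^\gamma b^{\beta+\gamma}\binom{k-\gamma}{\gamma'}\binom{\alpha'+\beta}{\beta}\oint\frac{dx}{2\pi i}\,\frac{p'(x)^{k-\gamma-\gamma'}\,x^{\alpha+\beta'}}{p(x)^{\alpha'+\beta+1}} . \tag{5}
$$

For $p=x^2-c$ the integral vanishes unless $k-\gamma-\gamma'+\alpha+\beta'$ is an odd number $2l+1$, and then it equals $2^{k-\gamma-\gamma'}\binom{l}{\alpha'+\beta}c^{\,l-\alpha'-\beta}$. At $b=0$ only the states with $\beta=\gamma=0$ survive, and we recover the matrices of [1, 2].

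For $k=0$ the matrix is empty, so $T_n(1)=0$. For $k=1$ it is $\mathrm{diag}(D,0)$, so $T_n(J)=-D^n$. These are the two sum rules of [1].

For $k=2$, add $(D-1)\gamma$ to both $e$ and $e^*$. A nonzero entry of (5) then requires $e(\sigma)+e^*(\sigma')\le D-1$, and

$$
e+De^*=(D^2-1)(\alpha+\gamma),\qquad De+e^*=(D^2-1)(\beta+\gamma).
$$

As before, $e,e^*\le D$ on closed paths. If $e(\sigma)=D$, then equality throughout

$$
e(\sigma)\le D-1-e^*(\sigma')\le D-1+e(\sigma')/D\le D
$$

forces $\sigma'=(0,1,0)$, and the path is constant. Its entry is $bD^2$. Similarly $e^*=D$ forces the constant path $(1,0,0)$, with entry $D^2$.

On all other closed paths $e,e^*\le D-1$, so $\alpha+\gamma\le1$ and $\beta+\gamma\le1$. The remaining states are $(0,0,0)$, $(1,1,0)$ and $(0,0,1)$. The last two have $e=e^*=D-1$, so there are no transitions among them. The block of (5) on these three states is

$$
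\begin{pmatrix}C_p&bD^2&-bD\\ D^2&0&0\\ 2D&0&0\end{pmatrix},\qquad C_p=\sum_{p(x)=0}p'(x),
$$

with roots counted by multiplicity. Therefore

$$
\det(1-z\mathbf L_{(2)})=(1-D^2z)(1-bD^2z)\bigl(1-C_pz-bD^2(D^2-2)z^2\bigr). \tag{6}
$$

With $t=\operatorname{tr}J_i$ we have $\operatorname{tr}\mathrm{Sym}^2J_i=(1+b^n)t-b^n-t\det(1-J_i)$. Combining the cases $k=0,1,2$ gives

$$
\sum_{x_i\in\mathrm{Fix}f^n}m_i\operatorname{tr}J_i=(1+b^n)(D^{2n}-D^n)+\mu_+^n+\mu_-^n, \tag{7}
$$

where $\mu_\pm$ are the roots of $\mu^2=C_p\,\mu+bD^2(D^2-2)$. For a quadratic $p$ we have $C_p=0$, and (7) becomes (1).

## 4. Escape functions

The finiteness above came from a maximum principle along orbits. We now isolate it for a general $f:U\to U$. Put

$$
\|x\|=\Bigl(1+\sum|x_j|^2\Bigr)^{1/2},\qquad u(x)=\log\|x\|\ge0 .
$$

For a function $\psi$ write $\psi_j=\psi\circ f^j$. The notation $A\lesssim B$ means that $A-B$ is bounded above on $U$.

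**Condition (E).** *There are $N\ge1$, $\lambda>1$ and $C$ such that every orbit segment $x_{-N},\dots,x_N$ satisfies*

$$
\max_{|j|\le N}u(x_j)\ge\lambda\,u(x_0)-C .
$$

Call a finite sum $\psi=\sum_jn_j\log\|P_j(x)\|$ a *growth function* if the $n_j$ are integers and the $P_j$ are polynomial maps from $U$ to affine spaces. An *escape function* is a growth function $\phi$ such that, for some $\epsilon>0$,

$$
\phi\circ f-\phi\gtrsim\epsilon u. \tag{8}
$$

Condition (E) produces one. Subtracting $C/(\lambda-1)$ from $u$ removes the constant in (E). If the shifted value at $x_0$ is positive, then its maximum over $|j|\le iN$ grows by a factor at least $\lambda$ each time $i$ increases by one. So this maximum is attained at some $j$ with $(i-1)N<|j|\le iN$.

Choose $i$ with $\lambda^i\ge2N+1$, and let $S$ be the set of these $2N$ indices. Since $u\ge0$,

$$
\sum_{j\in S}u_{iN+j}\gtrsim(2N+1)\,u_{iN}.
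$$

When the shifted value at $x_0$ is not positive, the right side is bounded and the inequality is trivial. The sums $\Phi^{(j)}=u_0+\dots+u_{j-1}$ satisfy $\Phi^{(j)}\circ f-\Phi^{(j)}=u_j-u_0$. Hence

$$
\phi=\sum_{j\in S}\Phi^{(iN+j)}-(2N+1)\Phi^{(iN)}
$$

satisfies (8) with $\epsilon=1$.

Summing (8) around a cycle shows that $\mathrm{Fix}f^n$ is bounded. Being an affine algebraic set, it is finite.

### 4.1 Examples

(i) Condition (E) holds if $\|f^N(x)\|\ge c\|x\|^\lambda$ with $c>0$ and $\lambda>1$. This includes the maps of degree at least two that extend holomorphically to $\mathbb P^d$, which are the ones covered by the Woods Hole formula on that space.

(ii) It holds for all regular automorphisms, by (14) below. These include compositions of Hénon maps. They also include the coupled Hénon lattices $(x,y)\mapsto(P(x)-By,\,x)$ with $P$ a map of $\mathbb C^h$ extending holomorphically to $\mathbb P^h$, $\deg P\ge2$ and $B$ an invertible matrix.

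(iii) It passes to Cartesian products, to smooth invariant subvarieties, and from an iterate of $f$ to $f$. Since $\lambda$ can be made arbitrarily large, it is also invariant under polynomial conjugacy.

(iv) It holds for the Fibonacci trace map $x_{k+1}=x_kx_{k-1}-x_{k-2}$ on each smooth surface $x^2+y^2+z^2-xyz=\kappa$, $\kappa\ne0,4$. Indeed, if $|x_0|=M$ is large, the equation of the surface forces $\max|x_{\pm1}|\ge M^{1/2}/2$. The recursion then gives $\max_{|j|\le2}|x_j|\ge M^{3/2}/4$.

## 5. Multi-dimensional polynomial mappings

### 5.1 Finite dimensional spaces

Let $\psi=\sum n_j\log\|P_j\|$ be a growth function. A *model* for $\psi$ is a smooth projective variety $X$ containing $U$ as a dense open set, on which the inclusion $U\subset\mathbb C^s$ and all the $P_j$ extend to morphisms into projective spaces. By Hironaka's theorem [18] models exist, any two are dominated by a third, and finitely many further maps can be made to extend.

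On a model put

$$
E_\psi=\bigotimes_jP_j^*\mathcal O(-n_j),\qquad H^q(\psi)=H^q(X,E_\psi).
$$

The bundle $E_\psi$ is trivial over $U$. The Fubini–Study metrics give it a smooth metric on $X$ in which a function $v$ has norm $|v|e^\psi$. Its local sections are thus the holomorphic functions for which $|v|e^\psi$ is locally bounded on $X$.

The spaces $H^q(\psi)$ are finite dimensional. They do not depend on the model, because a birational morphism $\pi:Y\to X$ of smooth projective varieties satisfies $\pi_*\mathcal O_Y=\mathcal O_X$ and $R^i\pi_*\mathcal O_Y=0$ for $i>0$ [18].

Let $g:U\to U$ be a polynomial map and $w$ a polynomial with

$$
\log|w|\lesssim\psi'\circ g-\psi. \tag{9}
$$

Take a model for $\psi$ on which $g$ extends to a morphism into a model for $\psi'$. By (9), multiplication by $w$ maps $g^*E_{\psi'}$ to $E_\psi$. So $v\mapsto w\cdot(v\circ g)$ induces

$$
[w,g]:H^q(\psi')\to H^q(\psi).
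$$

Passing to common models shows that $[w,g]\,[w',g']=[w\cdot(w'\circ g),\,g'\circ g]$. The same construction applies entrywise to matrices.

Now fix an escape function $\phi$. Let $\delta\ge1$ bound the degrees of the maps $P_j$ that occur in it, and let $a$ be the degree of $W$. Choose an integer $m$ with

$$
m\epsilon>a+8d\delta. \tag{10}
$$

By (8), the operator $\mathcal L$ induces endomorphisms $\mathbf L_q=[W,f]$ of $H^q(m\phi)^r$, and $\mathbf L_q^n=[W^{(n)},f^n]$.

### 5.2 The trace formula

Fix $n$ and put $w=\operatorname{tr}W^{(n)}$. Constants below may depend on $n$. Summing diagonal blocks gives $\operatorname{tr}\mathbf L_q^n=\operatorname{tr}[w,f^n]$. Summing (8) along the orbit gives

$$
|w|\,e^{-m(\phi_n-\phi)}\le C\prod_{j<n}\|f^jx\|^{a-m\epsilon}\le C\|x\|^{a-m\epsilon}. \tag{11}
$$

Let $X$ be a model for $\phi$, put $E=E_{m\phi}$, and let $\Omega_X$ be the canonical bundle. Choose a model $Y$ on which $x\mapsto(x,f^nx)$ extends to a morphism $\Gamma:Y\to X\times X$. Fix smooth Hermitian metrics on $X$ and $Y$.

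We follow the usual proof of the holomorphic Lefschetz formula [16, §3.4], and add an estimate at infinity.

*The global side.* Let the forms $\omega_{qj}$ represent a basis of $H^q(X,E)$. Let $\omega_{qj}^\vee$ represent the Serre dual basis, so that $\int_X\omega^\vee_{qi}\wedge\omega_{qj}=\delta_{ij}$. Set

$$
\Theta=\sum_{q,j}(-1)^q\,\mathrm{pr}_1^*\omega_{qj}^\vee\wedge\mathrm{pr}_2^*\omega_{qj}.
$$

The first component of $\Gamma$ has degree one, so

$$
\sum_q(-1)^q\operatorname{tr}\mathbf L_q^n=\int_Yw\,\Gamma^*\Theta .
$$

*The kernel.* Regard $\Theta$, and the current $[\Delta]$ of integration over the diagonal, as $(0,d)$-currents with values in $\mathrm{pr}_1^*(\Omega_X\otimes E^{-1})\otimes\mathrm{pr}_2^*E$. They pair equally with the forms $\mathrm{pr}_1^*\omega_{qi}\wedge\mathrm{pr}_2^*\omega^\vee_{qj}$. By the Künneth formula these span the Serre dual cohomology group, so the two currents are cohomologous. With $\mathcal G$ the Green operator of the $\bar\partial$-Laplacian on $X\times X$,

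$$
[\Delta]-\Theta=\bar\partial K,\qquad K=\bar\partial^*\mathcal G\,([\Delta]-\Theta).
$$

The operator $\bar\partial^*\mathcal G$ is pseudodifferential of order $-1$ in real dimension $4d$, so its kernel is $O(\mathrm{dist}^{1-4d})$. The coefficients of $[\Delta]$ are finite measures on $\Delta$. Hence $K$ is smooth off $\Delta$ and

$$
|K(x,y)|\le C\,\mathrm{dist}(x,y)^{1-4d}. \tag{12}
$$

This crude exponent is enough because it does not depend on $m$.

*Stokes' theorem.* Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_R=\chi(R^2\|x\|^{-2})$, which has compact support in $U$. Remove a small ball $B_i$ around each $x_i\in\mathrm{Fix}f^n$. Off the diagonal $\bar\partial K=-\Theta$, so for large $R$

$$
\int_{U\setminus\bigcup B_i}\chi_R\,w\,\Gamma^*\Theta=\sum_i\int_{\partial B_i}w\,\Gamma^*K+\int_U\bar\partial\chi_R\wedge w\,\Gamma^*K. \tag{13}
$$

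*The periodic points.* On a Stein coordinate neighbourhood of $(x_i,x_i)$ we have $[\Delta]=\bar\partial K_0$, where $K_0$ is the Bochner–Martinelli kernel of $x-y$. The integral of $w\Gamma^*K_0$ over $\partial B_i$ is the residue that occurs in $T_n(W)$ [16, §5.1].

Solve $\bar\partial\eta=-\Theta$ there with $\eta$ smooth. Then $K-K_0-\eta$ is a $\bar\partial$-closed current. For $d=1$ it is holomorphic. For $d\ge2$ it is exact, so by Dolbeault's theorem it is $\bar\partial$ of a smooth form away from $\Delta$. In both cases it contributes zero on $\partial B_i$. The contribution of $\eta$ tends to zero with the radius. Thus the sum in (13) tends to $T_n(W)$ as the balls shrink.

*Infinity.* Each function $\|P_j\|^{-2}$ is smooth on $X$, hence Lipschitz, and at $x\in U$ it is at least $c\|x\|^{-2\delta}$. So if $y\in U$ and $\mathrm{dist}(x,y)<c'\|x\|^{-2\delta}$ with $c'$ small, the values of this function at $x$ and $y$ agree within a factor $2$. Then $|\phi(y)-\phi(x)|$ is bounded by a constant.

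By (8), however, $\phi(f^nx)-\phi(x)\to\infty$ as $\|x\|\to\infty$. Therefore

$$
\mathrm{dist}(x,f^nx)\ge c'\|x\|^{-2\delta}\qquad\text{for large }\|x\|.
$$

The function $\|x\|^{-2}$ is smooth on $Y$. So $\bar\partial\chi_R$ is $O(R^2)$ on $Y$, and it is supported where $R^2/2\le\|x\|^2\le R^2$. The map $\Gamma$ has bounded derivative, and $Y$ has finite volume. The left side of (11) is the norm of $w$ as a map from $(f^n)^*E$ to $E$. By (11) and (12), the last term of (13) is

$$
O\bigl(R^{\,2+2\delta(4d-1)+a-m\epsilon}\bigr).
$$

Since $2+2\delta(4d-1)\le8d\delta$, this tends to zero by (10).

Letting the balls shrink and $R\to\infty$ in (13) proves the trace formula, with one choice of $m$ for all $n$. Together with (2) and the standard bound $\dim H^q(X,E_\phi^{\otimes m})=O(m^d)$ [19, §1.2], this gives our main result.

**Theorem 2.** *Let $f:U\to U$ have an escape function, as it does under condition (E). For every polynomial weight $W$ and every $m$ satisfying (10),*

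$$
T_n(W)=\sum_{q=0}^d(-1)^q\operatorname{tr}\mathbf L_q^n\quad(n\ge1),\qquad
F_W(z)=\prod_{q=0}^d\det(1-z\mathbf L_q)^{(-1)^q}.
$$

*In particular $F_W$ and $\zeta_W$ are rational. For fixed $f$, their numerators and denominators have degree $O(r(a+1)^d)$, where $r$ is the size of $W$ and $a$ its degree.*

### 5.3 Dynamical zeta functions

Any symmetric polynomial $Q$ in the $d$ multipliers is a linear combination of traces of tensor products of the matrices $\wedge^jJ_i$. Theorem 2 therefore gives an exact sum rule

$$
\sum_{x_i\in\mathrm{Fix}f^n}m_i\,Q(\Lambda_{i,1},\dots,\Lambda_{i,d})=\sum_jc_j\,\lambda_j^{\,n},
$$

with finitely many constants $c_j,\lambda_j$ that do not depend on $n$. The $c_j$ are integers if $Q$ has integer coefficients. For $d=1$ and $Q=\Lambda^k$ this is the rationality conjectured in [3].

The family is also complete in the following sense. By Newton's identities, the rules for $Q=(\operatorname{tr}J)^k$, $k=0,1,2,\dots$, determine the whole multiset of traces at every period.

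## 6. Regular automorphisms

Let $f$ be a polynomial automorphism of $\mathbb C^d$, and suppose $f^{\pm1}$ have degrees $D_\pm\ge2$. Let $I_\pm$ be their indeterminacy sets in the hyperplane at infinity of $\mathbb P^d$. The map is *regular* if $I_+\cap I_-=\emptyset$. Sibony [20, §2.3] showed that there is then an integer $\nu$, $1\le\nu\le d-1$, with

$$
\dim I_-=\nu-1,\qquad \dim I_+=d-\nu-1 .
$$

We show that only $\mathbf L_\nu$ contributes to the determinant.

Outside any neighbourhood of $I_\pm$ we have $u_{\pm1}=D_\pm u+O(1)$. With $D=\max D_\pm$, we have $u_{\pm1}\lesssim Du$ everywhere. Hence

$$
\max(u_1,u_{-1})\gtrsim2u,\qquad \min(u_1,u_{-1})\gtrsim u/D. \tag{14}
$$

Thus (E) holds. Moreover $\phi=u_1-u_0$ is an escape function with $\epsilon=D^{-2}$, because

$$
\phi_1-\phi_0=u_2+u_0-2u_1\gtrsim u_1/D\gtrsim u/D^2 .
$$

*Two comparison functions.* By the dimension formulas, there are linear maps $A_-:\mathbb C^d\to\mathbb C^\nu$ and $A_+:\mathbb C^d\to\mathbb C^{d-\nu}$ such that the kernel of $A_\pm$ does not meet $I_\pm$ at infinity. On a small neighbourhood $V_\pm$ of $I_\pm$ we have $\log\|A_\pm x\|=u+O(1)$. Put

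$$
\psi=\log\|A_-\circ f\|-u_0,\qquad \psi'=u_1-\log\|A_+x\| .
$$

We claim that

$$
\phi_{-1}\lesssim\psi\lesssim\phi_0\lesssim\psi'\lesssim\phi_1. \tag{15}
$$

The two middle inequalities are immediate.

For the first, if $f(x)\in V_-$ then $\psi=\phi_0+O(1)\gtrsim\phi_{-1}$. Otherwise $u_1\lesssim u_0/2$, so (14) gives $u_{-1}\gtrsim2u_0$. Then $\phi_{-1}\lesssim-u_0\le\psi$.

For the last, if $x\in V_+$ then $\psi'=\phi_0+O(1)\lesssim\phi_1$. Otherwise $u_0\lesssim u_1/2$, so (14) at $f(x)$ gives $u_2\gtrsim2u_1$. Then $\phi_1\gtrsim u_1\ge\psi'$.

*Vanishing.* Let $Y$ be a common model for these functions. We use the relative Kawamata–Viehweg theorem [19, §4.3]: if $B$ is a nef and big line bundle on $Y$ and $\tau:Y\to\mathbb P^h$ is a morphism, then $R^i\tau_*(\Omega_Y\otimes B)=0$ for $i>0$. By the Leray spectral sequence,

$$
H^q\bigl(Y,\Omega_Y\otimes B\otimes\tau^*\mathcal O(-m)\bigr)=0\qquad\text{for }q>h .
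$$

The pullback of $\mathcal O(m)$, $m\ge1$, under a birational morphism $Y\to\mathbb P^d$ is nef and big.

Take $B=f^*\mathcal O(m)$ and $\tau=A_+$. Then $B\otimes\tau^*\mathcal O(-m)=E_{m\psi'}^{-1}$, and Serre duality gives

$$
H^q(m\psi')=0\qquad\text{for }q<\nu. \tag{16}
$$

Next take $B=E_{-mu}$ and $\tau=A_-\circ f$. This gives $H^q(Y,\Omega_Y\otimes E_{m\psi})=0$ for $q>\nu$. The divisor of $dx_1\wedge\dots\wedge dx_d$ on $Y$ is supported at infinity. So for some integer $\kappa\ge0$, independent of $m$,

$$
E_{m\psi+\kappa u}\subset\Omega_Y\otimes E_{m\psi}\subset E_{m\psi-\kappa u}.
$$

Consequently

$$
[1,\mathrm{id}]:H^q(m\psi+\kappa u)\to H^q(m\psi-\kappa u)\quad\text{is zero for }q>\nu. \tag{17}
$$

*Nilpotency.* For large $m$, the operators $\mathbf L_q^2$ and $\mathbf L_q^3$ factor as

$$
H^q(m\phi)^r\xrightarrow{[W^{(2)},f^2]}H^q(m\psi')^r\xrightarrow{[1,\mathrm{id}]}H^q(m\phi)^r,
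$$

$$
H^q(m\phi)^r\xrightarrow{[W,f]}H^q(m\psi+\kappa u)^r\xrightarrow{[1,\mathrm{id}]}H^q(m\psi-\kappa u)^r\xrightarrow{[W^{(2)},f^2]}H^q(m\phi)^r .
$$

To check condition (9) for each arrow, note that (15) gives $\psi'\gtrsim\phi$ and

$$
\phi_2-\psi'\gtrsim\epsilon u/D,\qquad \phi_1-\psi\gtrsim\epsilon u,\qquad \psi_2-\phi\gtrsim\epsilon u .
$$

The logarithms of the weights and the terms $\kappa u$, $\kappa u_2$ are at most a fixed multiple of $u$ plus a constant. A large $m$ therefore absorbs them.

By (16) and (17), $\mathbf L_q$ is nilpotent for every $q\ne\nu$. Theorem 2 now yields:

**Theorem 3.** *Let $f$ be a regular automorphism of $\mathbb C^d$ and let $W$ be a polynomial weight. For all sufficiently large $m$,*

$$
T_n(W)=(-1)^\nu\operatorname{tr}\mathbf L_\nu^n\quad(n\ge1),\qquad F_W(z)^{(-1)^\nu}=\det(1-z\mathbf L_\nu).
$$

### 6.1 Automorphisms of the plane

By Friedland and Milnor [10], a polynomial automorphism of $\mathbb C^2$ is conjugate to one of two types. The first is a composition of Hénon maps, which has positive entropy and is regular with $\nu=1$. The second is an elementary map $(x,y)\mapsto(\alpha x+P(y),\,\beta y+\gamma)$, which has zero entropy.

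Suppose that an elementary map has a periodic point and that every $\mathrm{Fix}f^n$ is finite. If $\beta$ were a root of unity, some iterate with a fixed point would have the form $(\alpha'x+Q(y),\,y)$. Its fixed set would be the nonempty zero set of one polynomial in two variables, hence infinite.

So $\beta$ is not a root of unity, and all periodic points lie on one invariant line. On that line the map is affine with slope $\alpha$, and for the same reason $\alpha$ is not a root of unity. There is then a single periodic point, and

$$
T_n(1)=\frac1{(1-\alpha^n)(1-\beta^n)} .
$$

If $F_1$ were rational, we would have $T_n(1)=\sum_jc_j\lambda_j^n$ with nonzero $\lambda_j$, and so

$$
(1-\alpha^n)(1-\beta^n)\sum_jc_j\lambda_j^n=1\qquad(n\ge1).
$$

Distinct geometric sequences are linearly independent, so this identity would persist at $n=0$, where it reads $0=1$. This proves:

**Corollary.** *Let $f$ be a polynomial automorphism of $\mathbb C^2$ with at least one periodic point and with every $\mathrm{Fix}f^n$ finite. The following are equivalent:*

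1. *$f$ has positive entropy;*
2. *$f$ satisfies (E);*
3. *$F_W$ is rational for the weight $W=1$;*
4. *$1/F_W$ is a polynomial for every polynomial weight $W$.*

## 7. A critical summary

The finite determinants of [1] are not special to one dimension, and they do not need a holomorphic extension of the map to a compact space. Superlinear escape at infinity is enough, and it may occur forward in time at some points and backward at others. The behaviour of the bounded orbits plays no role, so the sum rules hold through all bifurcations.

Three limitations remain.

(a) The sums are signed and include the complex cycles. They constrain the data used to compute escape rates and averages in the natural measure, but do not evaluate those quantities.

(b) The weights are polynomial. Negative powers of the stability already lead to non-rational determinants in one dimension [2].

(c) We have written out the matrices only for Hénon maps. In general they are defined through a resolution of singularities. Condition (E) has been shown to be necessary only in the setting of the Corollary.

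## Appendix. Examples of sum rules

We check (1) by hand for $p=x^2-c$.

**Period 1.** The fixed points solve $x^2-(1+b)x-c=0$ and have trace $2x$. The sum is $2(1+b)$.

**Period 2.** The trace is $4x_0x_1-2b$. The fixed points contribute $(1+b)^2+2c$ to $\sum x_0x_1$. Each point of the 2-cycle contributes $(1+b)^2-c$. The sum of the traces is

$$
12(1+b)^2-8b=12(1+b^2)+16b .
$$

**Period 4, with $b=1$.** The trace is $16x_0x_1x_2x_3-4(x_0+x_2)(x_1+x_3)+2$. The three 4-cycles are $(\sqrt c,\sqrt c,-\sqrt c,-\sqrt c)$ and $(v,\pm\sqrt c,-v,\pm\sqrt c)$ with $v^2=c\pm2\sqrt c$. The contributions are:

| Points | Sum of traces of $Df^4$ |
|---|---|
| 2 fixed points | $196+224c+32c^2$ |
| 2 points of period 2 | $388-224c+32c^2$ |
| 12 points of period 4 | $24-64c^2$ |

The parameter cancels, and the total is $608=2(4^4-2^4)+2\cdot8^2$, as (1) requires.
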